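\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\newcommand{\rmd}{\mathrm d}\newcommand{\rmi}{\mathrm i}
\newcommand{\sfp}{\mathsf p}\newcommand{\sfq}{\mathsf q}\newcommand{\one}{\mathbf 1}

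\title{The time horizon of the diffusion limit for many particles\\
in a periodic stochastic acceleration field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\cN$ particles on a circle, accelerated by one realization of a white noise of
amplitude $A$ which is repeated periodically in time. We prove that, as $A\to\infty$, their
rescaled momenta converge to independent Brownian motions, with the quasilinear diffusion
coefficient, over any number of periods up to $\exp(cA^{2/3})$. The initial data are
deterministic and only required to be distinct. The exponent $2/3$ is optimal: with probability
tending to one, invariant circles keep each momentum below $\exp(A^{2/3+\epsilon})$ forever.
The proof combines a shadowing argument with the homogenization of a doubly stochastic random
walk, whose bottlenecks are controlled by a topological crossing estimate.
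\end{abstract}

\section{Introduction}

A charged particle moving along a line among many electrostatic waves with random amplitudes is
the basic test case of quasilinear theory, which predicts that its momentum diffuses. If the
frequencies of the waves are commensurate, the field is periodic in time. All its randomness is
then revealed during the first period, after which the particle iterates a fixed area-preserving
map. One may ask how long diffusion survives.

Elskens and Pardoux \cite{EP}, building on the work of B\'enisti and Escande \cite{BE97,BE98},
modelled the field by a periodically repeated white noise of amplitude $A$. Their main theorem
states that, over a \emph{fixed} number of periods, the momenta of $\cN$ particles converge to
independent Wiener processes as $A\to\infty$. Elskens \cite{E12} extended it to non-Gaussian
fields in the dense spectrum limit.

Here the number of periods grows with $A$. We show that the limit persists for $\exp(cA^{2/3})$
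periods and is false beyond $\exp(A^{2/3+\epsilon})$ periods. This determines the time horizon
of the quasilinear approximation in this model, up to an $o(1)$ in the exponent of $A$.

The closest result on long times is due to Dolgopyat, Fayad and Okunev \cite{DFO}; see also
\cite{BDZ} for the standard map. They repeat periodically a random word of $n$ area-preserving
maps of a \emph{closed} surface. For a volume-distributed initial point they prove mixing and a
central limit theorem over $e^{\alpha n}$ repetitions. As in their work, we obtain hyperbolicity
of long orbits from overlapping windows shorter than a period. Their theorem does not cover our
problem. Our phase space is a cylinder, on which the relative motion of two particles is null
recurrent, so there is no exponential mixing. The particle explores exponentially many regions of
the field, and some of them could obstruct transport; at slightly longer times this really
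happens. Moreover our initial data are deterministic.

Sections \ref{back} and \ref{main} present the model and the results. Section \ref{scale}
introduces an auxiliary motion, which receives exponentially small independent kicks. Given the
field, it is a doubly stochastic random walk. Sections \ref{lin} to \ref{path} prove an
invariance principle for this walk. The crucial estimate is Proposition \ref{link}, which makes
bottlenecks unlikely. Section \ref{proof1} removes the kicks, by modifying $\cN$ Gaussian
coordinates of the field. Section \ref{proof2} constructs the invariant circles, and Section
\ref{persp} lists what remains open.

\section{Physical background}\label{back}

With equal wavenumbers and equally spaced frequencies, the equation of motion is
\[
 \ddot q=A\sum_{j\in\ZZ}A_j\sin(q-jt+\varphi_j).
\]
If the $A_je^{\rmi\varphi_j}$ are independent standard complex Gaussian variables, the
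coefficients of $\sin q$ and $\cos q$ are two $2\pi$-periodic white noises. We write $p=\dot q/A$.

The following heuristic picture \cite{BE97,BE98} explains the exponent and is not used in the
proofs. A particle interacts mainly with the waves whose velocity lies in a ``resonance box'' of
width $A^{2/3}$ around its own, and a period lasts about $A^{2/3}$ Lyapunov times. After $K$
periods its velocity has spread over a range $A\sqrt K$. Thus for $K\gg A^{2/3}$ it has usually
visited its current box many times, at the same phase of the period, and no fresh randomness is
available. On the other hand, to block transport one must tune at least the waves of one box,
which should have probability about $\exp(-A^{2/3})$.

\section{Main results}\label{main}

Let $\pi^{-1/2}(\mathsf C,\mathsf S)$ be a standard planar Brownian motion on $[0,2\pi]$,
extended to $\RR$ so that its increments are $2\pi$-periodic. With $\TT=\RR/2\pi\ZZ$, we consider
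on the cylinder $E=\TT\times\RR$ the system
\begin{equation}\label{model}
 \rmd Q_t=AP_t\,\rmd t,\qquad
 \rmd P_t=\sin Q_t\,\rmd\mathsf C_t+\cos Q_t\,\rmd\mathsf S_t .
\end{equation}
Since $Q$ is of class $C^1$, the integrals are defined pathwise, by parts.

\begin{theorem}\label{thm1}
There is an absolute constant $c_*>0$ with the following property. Let $(Q^{(\nu)},P^{(\nu)})$,
$1\le\nu\le\cN$, solve \eqref{model} in the same field, with distinct initial data
$(q_0^{(\nu)},p_0^{(\nu)})\in E$. Let $T=T(A)$ satisfy
\[
 1\le T\le\exp(c_*A^{2/3}).
\]
Then, as $A\to\infty$, the processes $t\mapsto T^{-1/2}(P^{(\nu)}_{Tt}-p_0^{(\nu)})$ converge
jointly in law, in $C(\RR_+,\RR^\cN)$, to $\cN$ independent Wiener processes with variance $\pi t$.
\end{theorem}

\begin{theorem}\label{thm2}
For every $\epsilon>0$ and every initial datum,
\[
 \lim_{A\to\infty}\PP\Big(\sup_{t\ge0}|P_t-p_0|\le\exp(A^{2/3+\epsilon})\Big)=1 .
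\]
Hence, if $T\ge\exp(A^{2/3+\epsilon})$ for some $\epsilon>0$, the processes of Theorem \ref{thm1}
converge to $0$.
\end{theorem}

Theorem \ref{thm1} also describes a beam of particles in a single field.

\begin{corollary}
Let $T$ be as in Theorem \ref{thm1}. Draw $(q_0,p_0)$, independently of the field, from a
probability measure without atoms. Then the conditional law of $T^{-1/2}(P_{T\cdot}-p_0)$ given
the field converges weakly, in probability, to the Wiener measure with variance $\pi t$.
\end{corollary}
\begin{proof}
Use the cases $\cN=1,2$ and dominated convergence to compute the limiting mean and variance of the
conditional expectation of a bounded continuous functional.
\end{proof}

\begin{remark}\rm
The case $T=1$ is the main theorem of \cite{EP}. In the arXiv version of that paper, later periods
are treated by restarting the particles from $(Q_{2\pi},P_{2\pi})$. These data depend on the whole
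noise, so the martingale argument of the first period does not apply to them directly. We do not
use that step.

We borrow two facts from \cite{EP} (Theorem 3.2 and Proposition 5.3 of the arXiv version). They
concern the non-periodic system $\dot X=Y$, $\rmd Y=\sin X\,\rmd\mathsf B$, with $\mathsf B$ a
Brownian motion, started outside $\pi\ZZ\times\{0\}$.
\begin{itemize}
\item[(EP1)] If $Y_0=0$, then $Y_t/\sqrt t$ converges in law, as $t\to\infty$, to a centred
Gaussian variable of variance $1/2$.
\item[(EP2)] For $t>0$, the law of $(X_t,Y_t)$ charges every nonempty open subset of $E$.
\end{itemize}
\end{remark}

\section{A change of time scale and a kicked motion}\label{scale}

Put $\kappa=(\pi A^2)^{1/3}$, $L=2\pi\kappa$ and
\[
 X_t=Q_{t/\kappa},\qquad Y_t=\frac A\kappa P_{t/\kappa},\qquad
 W_t=\frac A\kappa(\mathsf C+\rmi\mathsf S)_{t/\kappa}.
\]
Then $T^{-1/2}(P_{Tt}-p_0)=\sqrt\pi\,(\kappa T)^{-1/2}(Y_{\kappa Tt}-Y_0)$, and
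\begin{equation}\label{sde}
 \dot X=Y,\qquad \rmd Y=\operatorname{Im}(e^{\rmi X}\rmd W).
\end{equation}
The increments of $W$ are $L$-periodic. We call an interval \emph{short} if its length is at most
$L$. On such an interval $W$ is a standard planar Brownian motion.

In the variables $X$ and $\tilde Y=Y-\operatorname{Im}(e^{\rmi X}W)$, \eqref{sde} is the ordinary
differential equation with Hamiltonian $\frac12(\tilde Y+\operatorname{Im}(e^{\rmi X}W))^2$. Its
flow $\Phi_{s,t}$ is therefore defined for every continuous $W$. It is smooth in the initial point
and in $W$, for the uniform norm. It preserves area and has zero net flux across each circle
$\TT\times\{y\}$.

A Galilean change $(X-x-vt,\,Y-v)$ replaces $\rmd W$ by $e^{\rmi(x+vt)}\rmd W$. On a short interval
it preserves the law of the flow. So do the reflection $(x,y)\mapsto(-x,-y)$, and time reversal
combined with $y\mapsto-y$.

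On a short interval, along an adapted solution, $Y$ is a Brownian motion. A tangent vector
$(\xi,\eta)$, and the difference $(U,V)$ of two solutions, satisfy respectively
\begin{equation}\label{tangent}
 \dot\xi=\eta,\quad \rmd\eta=\xi\,\rmd\mathsf B;\qquad\qquad
 \dot U=V,\quad \rmd V=2\sin(U/2)\,\rmd\mathsf B',
\end{equation}
for Brownian motions $\mathsf B,\mathsf B'$. Thus $(U/2,V/2)$ is the system of (EP1) and (EP2).

We use three absolute constants, chosen in this order: $\epsilon_0$ small, an integer $m_0\ge6$
large, and $c_0$ small. Fix $t_0>0$, and set
\[
 m=m_0+\lceil T^{-1}\log L\rceil,\quad \ell=L/m,\quad \tau=\sqrt\ell,\quad
 \delta=e^{-\epsilon_0\ell},\quad K=\lceil t_0\kappa T/\ell\rceil .
\]
Distinguishing $T\ge\log L$ from $T<\log L$, we see that for $c_*$ small enough and $A$ large,
\begin{equation}\label{Krange}
 \ell\to\infty,\qquad K\to\infty,\qquad K\le e^{c_0\ell}.
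\end{equation}
From now on $A$ is large, and $c,C$ are positive constants which do not depend on it.

The $k$-th \emph{block} is the interval $[\tau+(k-1)\ell,\tau+k\ell]$, and $\Phi_k$ is the flow
over it. The sequence of block noises is stationary, and any $m$ consecutive ones are independent.

A \emph{kick} is a translation by an independent centred Gaussian vector of covariance $\delta^2I$.
We write $g$ for its density on $E$. The \emph{kicked motion} follows \eqref{sde}, but is kicked at
the beginning and at the end of each block $k\ge1$. Different particles receive independent kicks.
Given the field, the transition density over block $k$ is
\[
 \cP_k(z,z')=\int g(\zeta-z)\,g(z'-\Phi_k\zeta)\,\rmd\zeta .
\]
It is doubly stochastic and has zero net flux. Products of kernels are read from left to right.

Let $\bar\cP=\EE\cP_k$. This is the Gaussian kernel of a Brownian motion and its integral, with
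kicks. Given the final height, the final abscissa has variance at least $\ell^3/12$. Hence, for
$z=(x,y)$ and $z'=(x',y')$,
\begin{equation}\label{gauss}
 \bar\cP(z,z')\le C\ell^{-1/2},\qquad
 \bar\cP(z,z')\ge c\,\ell^{-1/2}\quad\text{if }|y'-y|\le4\sqrt\ell .
\end{equation}

Theorem \ref{thm1} follows from the next two statements, where paths are compared in the uniform
norm.

\begin{proposition}\label{kicked}
For the kicked particles, the processes $(\kappa T)^{-1/2}(Y^{(\nu)}_{\kappa Tt}-Y^{(\nu)}_0)$,
$t\le t_0$, converge jointly in law to independent standard Brownian motions.
\end{proposition}

\begin{proposition}\label{shadow}
Let $\mathbf Y$ and $\mathbf Y^{\rm k}$ be the vectors of heights of the true and of the kicked
particles, up to the end of block $K$. Uniformly over Borel sets $G$ of paths,
\[
 \PP(\mathbf Y^{\rm k}\in G)\le\PP(\operatorname{dist}(\mathbf Y,G)\le1)+o(1).
\]
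\end{proposition}

\section{Qualitative properties of the linearized motion}\label{lin}

Let $\cL_0=\eta\partial_\xi+\frac12\xi^2\partial_\eta^2$ be the generator of the tangent process.
Functions like the following one are classical for stochastic flows \cite{BS}. Here the
construction is explicit.

\begin{lemma}\label{lyap}
There are $a\in(0,1)$ and a smooth positive function $\cV$ on $\RR^2\setminus\{0\}$, homogeneous of
degree $-a$, such that $\cL_0\cV\le-c\cV$.
\end{lemma}
\begin{proof}
Let $b=4^{-1/3}$ and $R=\eta^2+2b\xi\eta+2b^2\xi^2$. Direct computation gives
\[
 \cL_0\log R=2b\,\eta^2(\eta+2b\xi)^2/R^2 .
\]
This is homogeneous of degree $0$, and vanishes only where $s=\eta/\xi$ equals $0$ or $-2b$. Choose
$\phi\in C_c^\infty(\RR)$ with $\phi'=0$ and $\phi''=1$ at these two points. Since
$\cL_0\phi(s)=\frac12\phi''-s^2\phi'$, the function $\Upsilon=\log R+\varepsilon\phi(s)$ satisfies
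$\cL_0\Upsilon\ge c$ for small $\varepsilon$. As $\xi\partial_\eta\Upsilon$ is bounded,
$\cV=e^{-a\Upsilon/2}$ works for small $a$.
\end{proof}

Cut a short interval into $n$ \emph{steps} of equal length in $[\frac12,1]$. Consider a trajectory,
possibly kicked, whose starting point is independent of the noise in this interval. Let
$\Lambda_0,\dots,\Lambda_{n-1}$ be the differentials of the flow over the steps, along this
trajectory. For $\zeta=(\zeta_0,\dots,\zeta_n)\in(\RR^2)^{n+1}$ put
\begin{equation}\label{H}
 \cH\zeta=\big(\zeta_0^x,\ (\zeta_i-\Lambda_{i-1}\zeta_{i-1})_{1\le i\le n},\ \zeta_n^x\big).
\end{equation}
The three kinds of components are attached to the \emph{sites} $0$, $i$ and $n$ respectively. We
have $\det\cH=\pm J$, where $J=\partial x_n/\partial y_0$.

\begin{lemma}\label{green}
There is $\lambda>0$ such that, for $B\ge1$, the following holds with probability at least
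$1-Cn^2B^{-a/2}$. The operator $\cH$ is invertible, and a unit source at site $i$ produces a
solution with $|\zeta_j|\le Be^{-\lambda|i-j|}$ for all $j$. In particular
$|J|^{-1}\le Be^{-\lambda n}$.
\end{lemma}
\begin{proof}
Let $\sfp,\sfq$ solve $\zeta_i=\Lambda_{i-1}\zeta_{i-1}$, with $\sfp_0=\sfq_n=e_y=(0,1)$. Let $s_i$
be the absolute value of the sine of the angle between $\sfp_i$ and $\sfq_i$. The solution with a
unit source at site $i$ is a multiple of $\sfp$ to the left of the source and of $\sfq$ to its
right. By Cramer's rule its norm at $j$ is at most
\[
 \frac{|\sfp_j|}{s_i|\sfp_i|}\quad\text{on the left},\qquad
 \frac{|\sfq_j|}{s_i|\sfq_i|}\quad\text{on the right}.
\]
By \eqref{tangent} the $\Lambda_i$ are i.i.d. Lemma \ref{lyap} gives
$\EE(|\sfp_j|/|\sfp_i|)^a\le Ce^{-a\lambda(i-j)}$ for $j\le i$ and a suitable $\lambda$. Time reversal
gives the corresponding bound for $\sfq$.

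The field $\xi\partial_\eta$ and its iterated brackets with $\eta\partial_\xi$ span
$\mathfrak{sl}_2$. By H\"ormander's theorem, the direction of a tangent vector has a bounded
transition density over one step. The vectors $\sfp_i,\sfq_i$ are independent, and at least one of
them has undergone a step. Hence
\begin{equation}\label{angle}
 \PP(s_i\le\varepsilon)\le C\varepsilon .
\end{equation}
Apply Markov's inequality, with threshold $\sqrt B$ for each of the two factors, and sum over $i,j$.
\end{proof}

We take $\epsilon_0<\lambda/4$. We also need a standard bound on derivatives. Let
$w_1,\dots,w_\cN$ be deterministic paths with $|\dot w_\mu|\le1$, and let $\Phi^\alpha$ be the flow
driven by $W+\sum\alpha_\mu w_\mu$. For $t\le L$, uniformly in $z$,
\begin{equation}\label{reg}
 \EE\sup_{s\le t,\ |z'-z|\le1,\ |\alpha|\le1}
 \big(\|D\Phi^\alpha_{0,s}(z')\|+\|D^2\Phi^\alpha_{0,s}(z')\|\big)\le Ce^{Ct},
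\end{equation}
where the derivatives are in $(z',\alpha)$. Indeed the coefficients have bounded derivatives of all
orders. So Gronwall's and Burkholder's inequalities bound each moment of the first three
derivatives of the flow by $Ce^{Ct}$, and Morrey's inequality gives the supremum; see
\cite[Chapter 4]{Ku}. Without the parameter $\alpha$, the constant in \eqref{reg} is absolute.

\section{The relative motion of two particles}\label{two}

We next prove that a block may be replaced by its average, when it lies between two other blocks.
Let $\theta_t=(k_t,\eta_t)$ be the Markov process on $\ZZ\times\RR$ with generator
\[
 \cK f=k\,\partial_\eta f+\tfrac12\eta^2\big(f(k+1,\eta)+f(k-1,\eta)-2f(k,\eta)\big).
\]
It has finite second moments, since $\cK|\theta|^2\le2|\theta|^2$. On $e^{-\rmi(ku+\eta v)}$, the
operator $\cK$ acts like the generator $v\partial_u+(1-\cos u)\partial_v^2$ of $(U,V)$. By duality,
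for a deterministic finite signed measure $\rho$ on $E$,
\begin{equation}\label{dual}
 \EE\,|\widehat{(\Phi_1)_*\rho}\,(\theta)|^2=\EE_\theta|\hat\rho(\theta_\ell)|^2 .
\end{equation}
Closed spectral equations of this kind are known in plasma physics \cite{AS}.

The mean of $\widehat{(\Phi_1)_*\rho}\,(k,\eta)$ is
$\hat\rho(k,\eta+k\ell)\exp(-\frac12\int_0^\ell(\eta+ks)^2\rmd s)$. Its squared modulus is the
contribution to \eqref{dual} of the paths without jumps. So subtracting the mean amounts to requiring
a jump. A kick multiplies $|\hat\rho|^2$ by $e^{-\delta^2|\theta|^2}$.

Define
\[
 H_t(\theta)=\EE_\theta e^{-\delta^2|\theta_t|^2},\qquad
 I_t=\int_0^t\chi(\theta_s)\,\rmd s,\qquad \chi(\theta)=\min(1,|\theta|^2),
\]
and let $s_*=\ell^{-9/10}$ and $S_*=\{k=0,\ \eta^2<s_*\}$.

\begin{lemma}\label{escape}
For all $\theta,t,s$ we have
$\EE_\theta[e^{-\delta^2|\theta_t|^2};\,I_t\ge s]\le C\delta^{-a}e^{-cs}$. If $\epsilon_0$ is small,
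then $H_t(\theta)\le Cs_*$ for $\theta\notin S_*$ and $t\ge\ell/2$.
\end{lemma}
\begin{proof}
Let $\cV_1$ be smooth, positive, and equal to $\cV(\eta,k)$ for $|\theta|\ge1$. By Taylor's formula
and Lemma \ref{lyap}, $\cK\cV_1\le-c\cV_1$ outside some ball $\{|\theta|\le R_0\}$, with $R_0\ge2$.
Inside the ball, $|\cK\cV_1|\le C\chi\cV_1$.

Let $I^0=\int_0^\infty\chi(\theta_s)\one_{\{|\theta_s|\le R_0\}}\rmd s$. We claim that $I^0$ has an
exponential tail, uniformly in the starting point. Since $\cV_1$ is a supermartingale outside the
ball, there is $R_1$ such that from $|\theta|\ge R_1$ the probability of returning to the ball is at
most $\frac12$. From any nonzero point of the ball, with probability at least $c$, the process
reaches $|\theta|\ge R_1$ before $I$ has increased by $C$. Indeed, if $k\ne0$ it suffices not to jump
during a time $R_0+R_1$; if $k=0$, the first jump comes at rate $\eta^2\ge\chi$. The claim follows.

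The positive supermartingale
$\cV_1(\theta_t)\exp(cI_t-C\int_0^t\chi\one_{\{|\theta_s|\le R_0\}}\rmd s)$ and the inequality
$e^{-\delta^2|\theta|^2}\le C\delta^{-a}\cV_1(\theta)$ now give the first bound, on splitting
according to whether $I^0\le cs/(2C)$.

The process enters $S_*$ only by a jump from $|k|=1$, at rate at most $s_*$. This has probability at
most $s_*\EE I^0\le Cs_*$. If it avoids $S_*$, it spends a time at most $I^0/s_*$ in the ball. That
time exceeds $\ell/4$ with probability at most $Ce^{-c\ell^{1/10}}$. In the remaining case
$I_t\ge\ell/4$, and the first bound applies.
\end{proof}

For $z=(x,y)$ put
\[
 \beta_z(u)=\int\one_{\{y'>y+u\}}\,[\cP_1(\cP_2-\bar\cP)](z,z')\,\rmd z' .
\]

\begin{proposition}\label{average}
If $\epsilon_0$ is small, then uniformly in $z$,
\begin{gather}
 \EE\int\big|\cP_1(\cP_2-\bar\cP)\cP_3\big|(z,z')\,\rmd z'\le C\ell^{-1/10},\label{tv}\\
 \EE\int\beta_z(u)^2\,\rmd u\le C\ell^{-2/5},\qquad
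 \EE|\beta_z(u)|\le Ce^{-cu^2/\ell},\qquad|\beta_z|\le1.\label{beta}
\end{gather}
\end{proposition}
\begin{proof}
By Plancherel's formula and \eqref{dual}, applied to each block, the expected squared $L^2$ norm of
the function in \eqref{tv} is at most
\[
 \sum_k\int e^{-\delta^2|\theta|^2}\,
 \EE_\theta\big[e^{-\delta^2|\theta_{3\ell}|^2};\ \text{a jump occurs in }[\ell,2\ell]\big]\,\rmd\eta .
\]
Paths with $I_{3\ell}\ge\ell/2$ contribute at most $C\delta^{-2-a}e^{-c\ell}$, which is exponentially
small. Any other path visits $\{k=0,\ |\eta|\le1\}$ during $[\ell/2,\ell]$, so it jumps out of this
set during $[\ell/2,2\ell]$. The adjoint of $\cK$ is obtained by changing $k$ into $-k$. Hence these
paths contribute at most
\[
 \int_{\ell/2}^{2\ell}\!\int_{-1}^1H_t(0,\eta)\,\eta^2\max_\pm H_{3\ell-t}(\pm1,\eta)\,\rmd\eta\,\rmd t
 \le C\ell\,(s_*^{3/2}+s_*)\,s_*\le C\ell^{-4/5}.
\]
Apply the Cauchy--Schwarz inequality on $|y'-y|\le\ell^{3/5}$. Outside this strip, use that the
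height is Gaussian with variance $O(\ell)$ under both averaged kernels. This proves \eqref{tv}.

In the same way, the Fourier transform at $(0,\eta)$ of $\cP_1(\cP_2-\bar\cP)(z,\cdot)$ has mean
square at most
\[
 \EE_{(0,\eta)}\big[e^{-\delta^2|\theta_{2\ell}|^2};\ \text{a jump occurs in }[0,\ell]\big]
 \le Cs_*\min(1,\ell\eta^2).
\]
Dividing by $\eta^2$ and integrating gives $Cs_*\sqrt\ell=C\ell^{-2/5}$. The second bound in
\eqref{beta} comes from the Gaussian tails, and the third is clear.
\end{proof}

\section{Crossing of transported arcs}\label{cross}

The bound \eqref{tv} is only polynomial in $\ell$, whereas the particles travel over exponential
distances. To control exceptional places we need the following lemma. Its first step follows the idea
behind the linear expansion of sets under stochastic flows \cite{CSS}.

\begin{lemma}\label{crossing}
There is $c_2>0$ with the following property. Let $n\le L$ be a positive integer, and let
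$\gamma,\gamma'$ be deterministic arcs in $\TT\times[-5,5]$, of diameter at least $e^{-c_2n}$. Then
\[
 \PP(\Phi_{0,n}\gamma\cap\gamma'=\emptyset)\le Ce^{-cn}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that, with probability $1-Ce^{-cn}$, the arc $\gamma_t=\Phi_{0,t}\gamma$ meets
both $\{y>1\}$ and $\{y<-1\}$ at every integer time $t\in[n/3,n]$.

Let $Z=(U,V)$ be the difference of the trajectories of two points of $\gamma$ at distance at least
$e^{-c_2n}$. Its generator is $\cL=\cL_0+O(u^4)\partial_v^2$ near $0$. Let $\cV_2$ be smooth and
positive on $E\setminus\{0\}$, equal to $\cV$ near $0$ and constant outside the unit ball. Then
$\cL\cV_2\le-c\cV_2+C$. So for some small $d>0$,
\[
 \EE\cV_2(Z_1)\le e^{-c/2}\cV_2(Z_0)\ \text{ if }|Z_0|\le d,\qquad
 \EE\cV_2(Z_1)\le C\cV_2(Z_0)\ \text{ always.}
\]
Let $N_t$ count the integers $i<t$ with $|Z_i|>d$. Then $\cV_2(Z_t)e^{c(t-N_t)/2-CN_t}$ is a
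supermartingale bounded below by a multiple of its exponential factor. Therefore
$\PP(N_t<c't)\le Ce^{ac_2n-ct/4}$ for some $c'>0$. For small $c_2$ this is exponentially small when
$t\ge n/3$.

Let $M_i$ be the maximal height on $\gamma_i$, attained at $z^*$. If $\gamma_i$ has diameter greater
than $d$, choose $z^{**}\in\gamma_i$ at distance $d/2$ from $z^*$. Otherwise put $z^{**}=z^*$. Let
$\Delta_i$ be the larger of the heights of these two particles at time $i+1$, minus $M_i$. Then
$M_{i+1}-M_i\ge\Delta_i$, and $\Delta_i$ is sub-Gaussian given the past.

Its conditional mean is $\EE(V_1)_+$, for $(U,V)$ started from $z^{**}-z^*$. This is nonnegative. By
(EP2) and compactness, it is at least $c$ when $|z^{**}-z^*|=d/2$. Azuma's inequality gives
$M_t\ge ct-5$ outside an event of probability $Ce^{-cn}$. The minimal height is treated by reflection.

By time reversal, the same conclusion holds for $\gamma'_t=\Phi_{t,n}^{-1}\gamma'$ at integer times
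$t\le2n/3$.

\emph{Step 2.} Choose $n'\ge cn$ consecutive windows of length $80$ in $[n/3,2n/3]$, with integer
endpoints. Use local time in each of them, and fix a small $\varepsilon$. For $j=1,2,3$, consider the
noise which is constant, except that its real part rises linearly by $5$ during
$[20j,20j+\varepsilon]$.

Let $G_{i,j}$ be the event that the noise in window $i$ is uniformly very close to this one. We can
arrange that on $G_{i,j}$, up to errors $1/10$ on the strip $|y|\le2$, the flow is free motion before
$20j$ and after $20j+\varepsilon$, and is the map $(x,y)\mapsto(x,y+5\sin x)$ in between. Shrinking the
three events, we may suppose them disjoint, with a common probability $p>0$.

At the beginning of window $i$, select a subarc of $\gamma_t$ which joins $y=-1$ to $y=1$ inside
$|y|\le1$. Let $D$ be the difference of the abscissae of its endpoints, in the lift to $\RR^2$. Under
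free motion this difference is $D+40j$ at time $20j$. Its absolute value is at least $20$, except for
at most one index $j=j_i^+$. This index is determined by the noise before the window.

Likewise, a subarc of $\gamma'_t$ at the end of the window, run backwards freely to time
$20j+\varepsilon$, has horizontal extent at least $20$, except for at most one index $j_i^-$. This one
is determined by the noise after the window. If there is no such subarc or no exceptional index, we
set the index equal to $1$.

Suppose that Step 1 succeeds and that $G_{i,j}$ occurs with $j\ne j_i^\pm$. Both subarcs then lie in
$|y|\le1.1$ and have horizontal extent greater than $4\pi$. A lift of the first contains a piece
crossing $[-\frac\pi2,\frac\pi2]$. At time $20j+\varepsilon$ this piece joins $y<-3$ to $y>3$ inside
$|x|<\pi$. A lift of the second crosses $[-\pi,\pi]$ inside $|y|\le1.1$. So the two arcs meet.

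The number of windows in which one of the three events occurs is binomial $(n',3p)$. The number of
windows in which $G_{i,j_i^+}$ occurs is binomial $(n',p)$, and the same holds for $j_i^-$. By
Hoeffding's inequality, the first number exceeds the sum of the other two with probability
$1-Ce^{-cn}$.
\end{proof}

Let $\cS_h(z,\cdot)$ be the uniform density on $\{|y'-y|\le2h\}$. Consider blocks $1,2,3$ and two
intermediate times $t\le t'$. Let $\cQ^-$ be the kernel of the kicked motion from the beginning of
these blocks to time $t$, and $\cQ^+$ its kernel from time $t'$ to their end. We say that they form a
\emph{link with parameters $(h,r,p)$} if, for all $z$,
\begin{equation}\label{linkdef}
 \EE\int\big(\cQ^-\cS_h\cQ^+-r\,\cP_1\cP_2\cP_3\big)_+(z,z')\,\rmd z'\le p .
\end{equation}
In words, one may switch midway to a nearby trajectory at the price of a factor $r$.

\begin{proposition}\label{link}
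There are absolute constants $a_1,c_1,C_1>0$ such that links exist with the following parameters:
\begin{itemize}
\item[(i)] $\sqrt\ell\le h\le2\sqrt\ell$, \ $r=C$, \ $p=C\ell^{-1/10}$;
\item[(ii)] $1\le h\le2$, \ any $r\in[\ell^{C_1},e^{c_1\ell}]$, \ $p=r^{-a_1}$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), take $\cQ^-=\cP_1$ and $\cQ^+=\cP_3$, and use \eqref{gauss} and \eqref{tv}.

For (ii) it suffices to work in one block, say $[0,\ell]$, since a Markov kernel does not increase the
mass of the positive part. Let $\ell^C\le B\le e^{c\ell}$, and put
\[
 n=\lceil10c_2^{-1}\log B\rceil\le\ell/3,\qquad t=\ell/3,\qquad t'=t+n .
\]
We sample $\cQ^-\cS_h\cQ^+(z,\cdot)$ as follows. A kick moves $z$ to $z_0$, which flows to $z_t$. Then
$\cS_h$ selects $z_{t'}$, which flows to $z_\ell$. A last kick gives $z'$.

Cut $[0,t]$ into steps, with flow maps $\phi_i$. Consider the map
\[
 \zeta\mapsto\big(\zeta_0^x,\ (\zeta_i-\phi_{i-1}(\zeta_{i-1}))_i,\ \zeta^x_{\rm last}\big),
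\]
whose differential along the trajectory is \eqref{H}. By Lemma \ref{green} and \eqref{reg}, Lemma
\ref{ift} applies to it with constant $B^2$, outside an event of probability $C\ell^2B^{-a/2}$.

Keep $x_0$ fixed and move $x_t$ by at most $B^{-10}$. We obtain an arc of trajectories. Their positions
at time $t$ form an arc $\gamma$, of diameter at least $B^{-10}$, in the unit ball around $z_t$. Along
this family, $J^-=\partial x_t/\partial y_0$ stays within a factor $2$ of its central value. So each
trajectory $\tilde z$ of the family satisfies
\begin{equation}\label{past}
 |\tilde y_0-y_0|\le\frac{4B^{-10}}{|J^-(\tilde z)|}\le\frac\delta\ell,\qquad
 \Big|\frac{\partial\tilde z_t}{\partial\tilde y_0}\Big|\le CB^2|J^-(\tilde z)| .
\end{equation}
Here we used $|J^-|^{-1}\le2Be^{-\lambda\ell/3}$ and $\epsilon_0<\lambda/4$.

On $[t',\ell]$, keep $x_\ell$ fixed and move $x_{t'}$. This gives an arc $\gamma'$ through $z_{t'}$, and
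the analogue of \eqref{past} for $\tilde y_\ell-y_\ell$ and $J^+=\partial x_{t'}/\partial y_\ell$.

The two arcs are independent of the noise in $[t,t']$. We use Lemma \ref{crossing}, Galilean invariance
and \eqref{reg}. Outside an event of total probability at most $B^{-c}$, the above construction succeeds
and the following also hold:
\begin{itemize}
\item $\Phi_{t,t'}\gamma$ meets $\gamma'$;
\item $\|D\Phi_{t,t'}\|\le B^C$ on $\gamma$;
\item both kicks are smaller than $\delta\ell$.
\end{itemize}
Call this the good event. On it there is an orbit $\tilde z$ of $\Phi_{0,\ell}$ with $\tilde x_0=x_0$ and
$\tilde x_\ell=x_\ell$ in $\TT$, which satisfies \eqref{past} and its analogue. Its twist
$J=\partial\tilde x_\ell/\partial\tilde y_0$ obeys
\[
 |J|=\Big|D\Phi_{t,t'}\frac{\partial\tilde z_t}{\partial\tilde y_0}\wedge
 \frac{\partial\tilde z_{t'}}{\partial\tilde y_\ell}\Big|\le B^C|J^-J^+| .
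\]

Now fix the field. The joint density of $(z_0,z_\ell,z')$ is at most $g(z_0-z)g(z'-z_\ell)$. On the good
event this is at most $e^4g(\tilde z_0-z)g(z'-\tilde z_\ell)$, by \eqref{past}. For fixed $(x_0,x_\ell)$,
the pairs $(y_0,y_\ell)$ leading to a given orbit $\tilde z$ lie in a rectangle of area at most
$1/|J^-J^+|\le B^C/|J|$. Hence the density of $z'$ on the good event is at most
\[
 e^4B^C\int_{\TT^2}\ \sum_{\tilde z:\ \tilde x_0=x_0,\ \tilde x_\ell=x_\ell}
 \frac{g(\tilde z_0-z)\,g(z'-\tilde z_\ell)}{|J(\tilde z)|}\,\rmd x_0\,\rmd x_\ell
 \ \le\ e^4B^C\,\cP_1(z,z').
\]
The last step uses Sard's theorem and the area formula for $\tilde z_0\mapsto(\tilde x_0,\tilde x_\ell)$,
whose Jacobian is $J$. Take $r=B^{C+1}$.
\end{proof}

No hyperbolicity of the connecting orbit is needed during $[t,t']$, since a nearly tangential crossing
only carries more mass.

\section{A path decomposition of the kicked motion}\label{path}

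Call the sequence of block noises the \emph{environment}. A Galilean change with
$v\in(2\pi/\ell)\ZZ$, applied in each block, preserves its law. It conjugates every $\Phi_k$ by the
vertical translation $v$. A function of the environment and of points of $E$ is \emph{invariant} if it is
unchanged when these translations act on all its arguments.

Let $E_0=\TT\times[0,2\pi/\ell)$. Cutting $E$ into translates of $E_0$ gives the mass transport
identity: for invariant $\psi\ge0$,
\begin{equation}\label{mt}
 \EE\int_{E_0}\!\int_E\psi(z,z')\,\rmd z'\rmd z=\EE\int_E\!\int_{E_0}\psi(z,z')\,\rmd z'\rmd z .
\end{equation}

Under $\PP^*$, let $z_0$ be uniform on $E_0$ and independent of the environment. Let $z_k=(x_k,y_k)$ be the
kicked particle at the end of block $k$. Let $\Xi_k$ be the pair formed by $z_k$ and the environment
shifted by $k$ blocks, modulo translations. By \eqref{mt}, an invariant doubly stochastic kernel preserves
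the law of such a pair. Thus $\Xi$ is a stationary Markov chain.

For a function $f$ of $\Xi$, write $f(\Xi_k)=f_k(z_k)$, and put
\[
 \cD(f)=\tfrac12\EE^*\big(f(\Xi_1)-f(\Xi_0)\big)^2,\qquad
 \|f\|_K^2=\cD(f)+K^{-1}\EE^*f(\Xi_0)^2 .
\]
We first prove a Poincar\'e inequality.

\begin{lemma}\label{poincare}
Let $z_0'=(x',y_0+u)$, with $x'$ independent and uniform on $\TT$. If $m_0$ is large and $c_0$ is small,
then
\[
 \|f_0(z_0)-f_0(z_0')\|_{L^{3/2}(\PP^*)}\le C\ell^{1/20}\big(1+|u|/\sqrt\ell\big)\|f\|_K .
\]
\end{lemma}
\begin{proof}
The point $z'_0$ also has the stationary law. By the triangle inequality we may assume $|u|\le\sqrt\ell$.
Let $\|f\|_K=1$ and $\Delta=f_0(z_0)-f_0(z'_0)$. Let $z'_k$ be a kicked motion started from $z'_0$.

Take a link with parameters $(h,r,p)$, where $h\in(2\pi/\ell)\ZZ$. Take an integer $n$ with
$nh\ge3\sqrt\ell$, and put $m_1=\lfloor m_0/3\rfloor$. We claim that
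\begin{equation}\label{tail}
 \PP^*(|\Delta|>s)\le C\big(n^2r/s^2+(np)^{m_1}+e^{-c(nh)^2/\ell}\big),
\end{equation}
with constants depending on $m_1$.

We make one trial for each $j=0,3,\dots,3(m_1-1)$, using the link on blocks $j+1,j+2,j+3$. Put
$\cT=\cQ^-\cS_h\cQ^+$. Call a pair $(z,z')$ \emph{admissible} if
\[
 \cT(z,z')\le2r\,\cP_{j+1}\cP_{j+2}\cP_{j+3}(z,z').
\]
By \eqref{linkdef}, the inadmissible pairs have expected $\cT(z,\cdot)$-measure at most $2p$. Moreover
\begin{equation}\label{energy}
 \EE^*\int\one_{\rm adm}(z_j,z')\,\big(f_j(z_j)-f_{j+3}(z')\big)^2\,\cT(z_j,z')\,\rmd z'\le36\,r\,\cD(f).
\end{equation}

Let $\Sigma_i=\TT\times[ih,(i+1)h)$. Independently given the environment, draw the following.
\begin{itemize}
\item A point $u_i$ with density $(2\pi h)^{-1}\cQ^-\one_{\Sigma_i}$, for each $i$.
\item A point $v_i$ with density $(2\pi h)^{-1}\one_{\Sigma_i}\cQ^+$, for each $i$.
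\item The indices $\iota,\iota'$ of the strips containing samples of $\cQ^-(z_j,\cdot)$ and
$\cQ^-(z_j',\cdot)$.
\end{itemize}
Consider the $O(n)$ pairs
\[
 (z_j,v_\iota),\qquad(z_j',v_{\iota'}),\qquad(u_i,v_i),\qquad(u_i,v_{i+1})\qquad(|i|\le n).
\]
Given the environment and $z_j$, the density of $v_\iota$ is at most $4\cT(z_j,\cdot)$. The same holds for
$z'_j$ and $v_{\iota'}$. For $e\in\{0,1\}$, the sum over $i\in\ZZ$ of the densities of $(u_i,v_{i+e})$ is at
most $4\cT/(2\pi h)$. So \eqref{mt}, with $\Sigma_0$ in place of $E_0$, gives
\[
 \EE\,\psi(u_i,v_{i+e})\le4\,\EE^*\int\psi(z_j,z')\,\cT(z_j,z')\,\rmd z'
\]
for every invariant $\psi\ge0$.

Two consequences follow for each of our pairs. First, on the event that it is admissible, the corresponding
difference of values of $f$ has second moment at most $Cr$, by \eqref{energy}. Second, its conditional
probability of being inadmissible, given the previous trials, is at most $8p$. Indeed the three blocks are
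independent of those trials and of $z_j,z'_j$.

Therefore, outside an event of probability $C(np)^{m_1}$, all the pairs are admissible in at least one trial.
By Gaussian tails, $|\iota|,|\iota'|\le n$ in all trials, outside an event of probability
$Ce^{-c(nh)^2/\ell}$. In such a trial, $z_j$ is joined to $z_j'$ by a chain of $O(n)$ admissible pairs. Also
$\EE^*(f_0(z_0)-f_j(z_j))^2\le2j^2$, and likewise for $z'$. Chebyshev's inequality now gives \eqref{tail}.

We apply \eqref{tail} in three ranges of $s$, with $C_2$ a large absolute constant.
\begin{itemize}
\item For $s\le\ell^{C_2}$, use link (i) and $n=\lceil\ell^{1/20}\rceil$. The bound is
$C(\ell^{1/10}s^{-2}+\ell^{-m_1/20})$.
\item For $\ell^{C_2}<s\le K^4$, use link (ii) with $r=s^{1/10}$ and $n=\lceil\ell\rceil$. Choose $C_2$ so that
$r\ge\ell^{C_1}$, $n^2\le r$ and $n\le r^{a_1/2}$. The bound is
$C(s^{-9/5}+s^{-m_1a_1/20}+e^{-c\ell})$. Choose $m_1$ large and then $c_0$ small. By \eqref{Krange},
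$r\le e^{c_1\ell}$ and the bound is at most $Cs^{-7/4}$.
\item For $s>K^4$, Chebyshev's inequality gives directly $4K/s^2\le4s^{-7/4}$.
\end{itemize}
Multiplying by $s^{1/2}$ and integrating, we obtain $\EE^*|\Delta|^{3/2}\le C\ell^{3/40}$, provided
$m_1\ge30C_2$.
\end{proof}

Put $\xi_k=y_k-y_{k-1}$. Let $\cF_k$ be generated by the environment and $z_0,\dots,z_k$. Define the drift
with a delay of one block by $\EE^*[\xi_k\mid\cF_{k-2}]=b(\Xi_{k-2})$.

Write $\beta=\beta_{z_0}$. Under $\bar\cP$ the increment of the height is centred, with variance
$\ell+2\delta^2$. Hence
\[
 b(\Xi_0)=\int\beta(u)\,\rmd u,\qquad
 \EE^*[\xi_2^2+2\xi_1\xi_2\mid\cF_0]=\ell+2\delta^2+2\int u\,\beta(u)\,\rmd u .
\]
Splitting the integrals at $|u|=\ell^{3/5}$ and using \eqref{beta}, we get
\begin{equation}\label{moments}
 \EE^*b^2\le C\ell^{1/5},\qquad
 \EE^*\big|\EE^*[\xi_2^2+2\xi_1\xi_2\mid\cF_0]-\ell\big|\le C\ell^{7/10}.
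\end{equation}

\begin{lemma}\label{drift}
$\EE^*\max_{n\le K}\big|\sum_{k<n}b(\Xi_k)\big|^2\le CK\ell^{5/6}$.
\end{lemma}
\begin{proof}
Let $f$ be bounded, and put $F(y)=\frac1{2\pi}\int f_0(x,y)\,\rmd x$. By \eqref{mt},
$\EE^*\int_{y_1}^{y_2}F(y)\,\rmd y$ is proportional to the expected integral, over $0\le y<2\pi/\ell$, of
$F(y)$ times the net flux of $\cP_2$ across the height $y$. It therefore vanishes. The same is true with
$\bar\cP$ in place of $\cP_2$. Subtracting, we find
\[
 \EE^*\int\beta(u)F(y_0+u)\,\rmd u=0 .
\]
By H\"older's inequality and Lemma \ref{poincare},
\[
 \EE^*[bf]=\int\EE^*\big[\beta(u)\,(f_0(z_0)-F(y_0+u))\big]\rmd u
 \le C\ell^{1/20}\|f\|_K\int\|\beta(u)\|_3\Big(1+\frac{|u|}{\sqrt\ell}\Big)\rmd u .
\]
The region $|u|>\ell^{3/5}$ is negligible. Elsewhere we use $\|\beta\|_3\le\|\beta\|_2^{2/3}$ and \eqref{beta}.
The last integral is then at most $C\ell^{1/10}\ell^{-2/15}\ell^{2/5}$. Thus
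$\EE^*[bf]\le C\ell^{5/12}\|f\|_K$. This extends to $f\in L^2$ by density, and Lemma \ref{kv} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kicked}]
We first work under $\PP^*$, and call a quantity negligible if it is $o(\sqrt{K\ell})$ in probability. Over one
block the height is a Brownian motion with two kicks. By a fourth moment bound, its largest oscillation within
one of the $K$ blocks is negligible. By Lemma \ref{drift}, we may replace $\xi_k$, for $k\ge2$, by
$\xi'_k=\xi_k-b(\Xi_{k-2})$. Note that $\EE^*[\xi_k'\mid\cF_{k-2}]=0$.

Let $M=\lfloor\sqrt K\rfloor$ and
\[
 S_j=\sum_{k=jM+2}^{jM+M}\xi'_k,\qquad 0\le j\le K/M .
\]
The omitted terms $\xi'_{jM+1}$ form a martingale of variance $O(K\ell/M)$, so they are negligible.
Burkholder's inequality, applied to even and odd indices separately, shows that the largest partial sum inside
$S_j$ has fourth moment $O(M^2\ell^2)$. The largest of these over all $j$ is therefore negligible too.

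The $S_j$ are martingale differences for the filtration $(\cF_{jM})$, and
\[
 \EE^*[S_j^2\mid\cF_{jM}]=\EE^*\Big[(\xi'_{jM+2})^2+\sum_{k=jM+3}^{jM+M}
 \big((\xi'_k)^2+2\xi'_{k-1}\xi'_k\big)\,\Big|\,\cF_{jM}\Big].
\]
With \eqref{moments}, we conclude that in $\PP^*$-probability
\begin{equation}\label{mclt}
 \frac1{K\ell}\sum_j\big|\EE^*[S_j^2\mid\cF_{jM}]-M\ell\big|\to0,\qquad
 \frac1{(K\ell)^2}\sum_j\EE^*[S_j^4\mid\cF_{jM}]\to0 .
\end{equation}

Now consider a kicked particle with the given initial datum. Its motion up to the end of block $3$ takes place in
a short interval, and is of order $\sqrt\ell$, hence negligible. Blocks $1,2,3$ are independent of its position
at time $\tau$. By \eqref{tv}, \eqref{gauss} and the double stochasticity of $\cP_3$, the conditional law of its
position $z_3$, given the environment, is
\begin{equation}\label{dom}
 \pi'+\pi'',\qquad\pi'\le C\ell^{-1/2}\,\rmd z,\qquad\EE\,\pi''(E)\le C\ell^{-1/10}.
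\end{equation}
Let $G$ be an invariant event concerning the environment and the motion after block $3$. Restricting $z_3$ to
heights within $D\sqrt\ell$ of the initial height, we obtain for $D\ge1$
\[
 \PP(G)\le C\ell^{-1/10}+Ce^{-cD^2}+CD\,\PP^*(G).
\]
So all the above convergences in probability hold for each of our particles, from block $3$ on.

Given the environment, the kicked particles are independent Markov chains. Their sequences $(S_j)$ are therefore
orthogonal martingale differences in the joint filtration. The martingale functional central limit theorem
\cite{He} requires convergence in probability of the conditional covariances and of the conditional Lindeberg
sums. Both follow from \eqref{mclt}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

It remains to prove Proposition \ref{shadow}. In this section $C$ may depend on $\cN$, but the powers of $B$ below
do not.

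\emph{Step 1: a finite-dimensional family of fields.}
Let $z^\nu=(x^\nu,y^\nu)$ be the positions at time $\tau$. With probability tending to one,
\begin{equation}\label{sep}
 |y^\nu-y^\mu|\ge\tau^{1/4}\qquad(\nu\ne\mu).
\end{equation}
Indeed, if $p_0^{(\nu)}\ne p_0^{(\mu)}$, the initial heights differ by at least $c\sqrt L$, and they move by
$O(\sqrt\tau)$. Otherwise (EP1) applies.

Put $\sigma=\tau^{-1/8}$. Define $w_\mu$, with $L$-periodic derivative, by
\[
 \dot w_\mu(t)=\rmi\,e^{-\rmi(x^\mu+y^\mu(t-\tau))}\,\one_{[\tau,\tau+\sigma]}(t),\qquad0\le t<L .
\]
These paths depend only on $W|_{[0,\tau]}$. On \eqref{sep}, the Gram matrix of the $\dot w_\mu$ is
$\sigma(I+o(1))$. Given $W|_{[0,\tau]}$, write
\[
 W=W^\perp+\sum_\mu\alpha_\mu w_\mu .
\]
Here $\alpha$ is independent of $W^\perp$, and is centred Gaussian with the inverse Gram matrix as covariance.

Cut each block into $n_1=\lceil\ell\rceil$ equal steps, and let $N=Kn_1$. Let $\phi_i^\alpha$ be the flow over step
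$i$, lifted to $\RR^2$, for $0\le i<N$. Define the map between spaces of equal dimension
\[
 \Psi(\alpha,\zeta)=\Big(\zeta_0^\nu-z^\nu,\ \big(\zeta_i^\nu-\phi_{i-1}^\alpha(\zeta_{i-1}^\nu)\big)_{1\le i\le N},\
 \zeta_N^{\nu,x}\Big)_{1\le\nu\le\cN}.
\]
Let $\zeta$ denote the kicked positions at the ends of the steps, after all kicks at those times. Then
$\Psi(\alpha,\zeta)$ lists the kicks and the vector $\mathcal X(\alpha)$ of final abscissae. Eliminating $\zeta$
shows that $\det D\Psi=\pm\det D\mathcal X$. The same holds without kicks, for the corresponding function
$\tilde{\mathcal X}$.

\emph{Step 2: a good event.}
Put $B=e^{\epsilon_0\ell/40}$. We claim that the following properties hold for all particles, with probability
tending to one.
\begin{itemize}
\item[(a)] All kicks are smaller than $\delta\ell$, $|\alpha|\le\ell$, and the height changes by at most $\ell$ in
each step.
\item[(b)] In each step, the supremum in \eqref{reg}, centred at the kicked position and at the actual $\alpha$, is at
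most $B$.
\item[(c)] The conclusion of Lemma \ref{green} holds in each window $[i-n_1,i+n_1]\cap[0,N]$.
\end{itemize}
The first two conditions in (a) are immediate. For a step or a window with a deterministic starting point, the
others fail with probability at most $C\ell^2B^{-a/2}$. For (b), note that the only steps involving $\alpha$ have a
noise independent of the $w_\mu$.

Steps and windows starting in the first three blocks lie in the first period. Their noise is independent of their
starting point, so the same bound applies.

For the later ones use \eqref{dom}. After discarding $\pi''$, the conditional law of the particle remains dominated by
Lebesgue measure at all later times. The first failure occurs at a height within $CN\ell$ of the initial one. So the
probability of a failure is at most $o(1)+CN^2\ell^3B^{-a/2}$. If $c_0$ is small, this tends to $0$, and also
$N=o(B)$.

\emph{Step 3: inversion of $D\Psi$.}
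Let $\cH^\nu$ be the operator \eqref{H} along the whole trajectory of particle $\nu$. For a source at site $i$, solve
the problem in the window around $i$, with zero data at its artificial ends, and extend the solution by zero. This
defines an operator $G^\nu$.

By (b) and (c), $\cH^\nu G^\nu-I$ comes only from the artificial ends, and its entries are at most
$CB^2e^{-\lambda\ell}$. Since $N=o(B)$, a Neumann series gives, in the maximum norm,
\[
 \|G^\nu\|\le B^2,\qquad\|(\cH^\nu)^{-1}-G^\nu\|\le B^6e^{-\lambda\ell}.
\]
To invert $D\Psi$, express $\zeta^\nu$ through $(\cH^\nu)^{-1}$, and then adjust $\alpha$ so as to match the prescribed
$\zeta_0^{\nu,y}$. This requires inverting the matrix
\[
 \mathsf M_{\nu\mu}=\big[(\cH^\nu)^{-1}\,\partial_{\alpha_\mu}\phi\big]^y_0 .
\]
The sources $\partial_{\alpha_\mu}\phi$ sit at the sites $1+jmn_1$, $j\ge0$. Only the first of them reaches site $0$
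through $G^\nu$. It equals $\Lambda_0v_{\nu\mu}$, where
\[
 v_{\nu\mu}=\int_0^\sigma(D\Phi_{\tau,\tau+s})^{-1}e_y\,\cos\big(X^\nu_{\tau+s}-x^\mu-y^\mu s\big)\,\rmd s
 =\sigma\big(\delta_{\nu\mu}e_y+o(1)\big)
\]
in probability. Here we used $\sigma\to0$, $\sigma\tau^{1/4}\to\infty$ and \eqref{sep}.

Let $\sfq$ be the solution from the proof of Lemma \ref{green}, for the window around site $1$. Cramer's rule gives
\[
 \mathsf M_{\nu\mu}=-\frac{\sfq_0\wedge v_{\nu\mu}}{\sfq_0\wedge e_y}+O(B^7e^{-\lambda\ell}).
\]
By \eqref{angle}, $\mathsf M=-\sigma(I+o(1))$ in probability. We add \eqref{sep} and
$\|\mathsf M^{-1}\|\le2/\sigma$ to the good event. On it, $\|D\Psi^{-1}\|\le B^6$.

\emph{Step 4: removal of the kicks.}
We have $2\delta\ell\le B^{-30}$, so Lemma \ref{ift} applies with constant $B^6$. It yields
$(\tilde\alpha,\tilde\zeta)$ within $2B^{-24}$ of $(\alpha,\zeta)$, with no kicks and with the same final abscissae.
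Thus $\tilde\zeta$ is the true motion, from the given initial data, in the field $W^\perp+\sum\tilde\alpha_\mu w_\mu$.
By (b), its heights stay within distance $1$ of the kicked heights at all times.

Fix $W|_{[0,\tau]}$, $W^\perp$ and the kicks, and consider $\Theta:\alpha\mapsto\tilde\alpha$ on the set of good
$\alpha$. It has three properties.
\begin{itemize}
\item It is injective. Two kicked solutions with the same image have the same value of $\Psi$ and are within
$4B^{-24}$ of each other. They coincide by the uniqueness in Lemma \ref{ift}.
\item Near each good point it agrees with a branch of $\tilde{\mathcal X}^{-1}\circ\mathcal X$, again by uniqueness.
Its Jacobian is thus a ratio of two values of $\det D\Psi$, and has modulus $1+o(1)$.
\item The Gaussian densities at $\alpha$ and $\tilde\alpha$ have ratio $1+o(1)$, by (a).
\end{itemize}
These estimates are uniform. So the image under $\Theta$ of the law of $\alpha$, restricted to the good set, is at most
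$1+o(1)$ times the law of $\alpha$. Integrating over the remaining variables proves Proposition \ref{shadow}.

After rescaling, the Prokhorov distance between the laws of the true and of the kicked paths tends to $0$. With
Proposition \ref{kicked}, and since $t_0$ is arbitrary, this proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{proof2}

Asking the noise to be uniformly small costs too much. We ask instead that its effects cancel. The mechanism is that of
concatenated dynamical decoupling in quantum control \cite{KL}, and the pigeonhole principle shows that it occurs
spontaneously with enough probability.

Let $s\to0$. In this section, $O(s^j)$ refers to every $C^k$ norm on every compact subset of $\TT\times(-2,2)$, uniformly
over the noises considered.

\begin{lemma}\label{decouple}
Fix an integer $q\ge2$, and let $d=q^{q-1}s^2$. There is a set of noises on $[0,d]$, of uniform norm at most $Cs$ and of
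Wiener measure at least $\exp(-Cs^{-2})$, for which
\[
 \Phi_{0,d}(x,y)=(x+\omega(y),\,y)+O(s^q),\qquad\omega(y)=d\,y+O(s^3).
\]
Here $\omega$ depends on the noise, and $C$ on $q$.
\end{lemma}
\begin{proof}
Take a noise $w$ of duration at most $Cs^2$ and norm at most $Cs$, and write its flow map as $\mathrm{id}+\psi^w$. Then
$\psi^w=O(s)$, and its first component is $y$ times the duration, up to $O(s^3)$. Moreover
\[
 \psi^{e^{\rmi\vartheta}w}(x,y)=\psi^w(x+\vartheta,y).
\]
Hence the Taylor polynomial of degree $q-1$ of $w\mapsto\psi^w$ is a trigonometric polynomial in $x$ of degree less than
$q$. Split $\psi=\bar\psi+\tilde\psi$, where $\bar\psi$ is the mean in $x$. With $\vartheta_i=2\pi i/q$, it follows that
\begin{equation}\label{cancel}
 \sum_{i=1}^q\tilde\psi(x+\vartheta_i,y)=O(s^q).
\end{equation}

For $j=1,\dots,q$ we construct a set $\cE_j$ of noises, of duration $q^{j-1}s^2$ and norm at most $q^{j-1}s$. It has
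measure at least $\exp(-Cs^{-2})$, and $\tilde\psi=O(s^j)$ on it. For $j=1$, take all noises of norm at most $s$.

Suppose $\cE_j$ is given, with $j<q$. The functions $\psi^w$ are bounded in each $C^k(\TT\times[-2,2])$. In dimension two, a
ball of $C^k$ can be covered by $\exp(C\varepsilon^{-2/k})$ sets of uniform diameter $\varepsilon$ \cite{KT}. Take $k=2q$
and $\varepsilon=s^{2q}$. We find a subset $\cE'\subset\cE_j$, of measure at least $\exp(-Cs^{-2})$, on which $\psi^w$
differs from a fixed one of them, $\psi$, by at most $s^{2q}$ in the uniform norm. By interpolation, $\psi^w=\psi+O(s^q)$ on
$\cE'$.

Let $\cE_{j+1}$ consist of the concatenations of $q$ noises, the $i$-th belonging to $e^{\rmi\vartheta_i}\cE'$. Its measure is
that of $\cE'$ to the power $q$. All the factors are $O(s)$-close to the identity, so their composition equals
\[
 (\mathrm{id}+\bar\psi)^q+\sum_{i=1}^q\tilde\psi(x+\vartheta_i,y)+O(s^{j+1}).
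\]
The first term commutes with rotations. By \eqref{cancel}, the induction is complete.

Finally, zero flux means $\int\psi^y(1+\partial_x\psi^x)\,\rmd x=0$ for each $y$. On $\cE_q$ this gives
$\bar\psi^y=O(s^{2q})$. Take $\omega=\bar\psi^x$.
\end{proof}

We use Moser's twist theorem \cite{Mo} in the following form. There is an integer $k$ such that every map of
$\TT\times[-1,1]$ which is close enough in $C^k$ to $(x,v)\mapsto(x+v,v)$, and for which each essential closed curve meets
its image, has an essential invariant circle. The intersection property holds for our maps, since they preserve area and
have zero flux.

Fix $\epsilon>0$ and $N=\lceil L^{1+\epsilon}\rceil$. Define $s$ by $q^{q-1}s^2=d=L/N$, so that $s$ is of order
$L^{-\epsilon/2}$. Choose $q\ge3$ so large that $NL^{k+3}s^q\to0$. Let $\cE$ be the set of noises on $[0,L]$ whose $N$ pieces
of duration $d$ all satisfy Lemma \ref{decouple}. Then
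\begin{equation}\label{cost}
 \PP(W\in\cE)\ge\exp(-CL^{1+2\epsilon}).
\end{equation}

Take a noise within uniform distance $2s^q$ of $\cE$. Its flow maps $\Psi_1,\dots,\Psi_N$ over the pieces still have the form
given by the lemma, with functions $\omega_i$. Put $\Omega_i=\omega_1+\dots+\omega_i$ and $R_i(x,y)=(x+\Omega_i(y),y)$, with
$R_0=\mathrm{id}$. On $|y|\le\frac32$,
\[
 \|R_i^{-1}\Psi_iR_{i-1}-\mathrm{id}\|_{C^k}\le CL^{k+1}s^q=o(N^{-1}L^{-2}).
\]
Composing, we get $\Phi_{0,L}=R_N\circ(\mathrm{id}+o(L^{-2}))$ in $C^k$ on $|y|\le1$.

Since $\Omega_N=L(y+O(s))$, we may use $v=\Omega_N(y)$ as a coordinate. The range $|v|\le1$ lies in $|y|\le Cs$, and there
$\Phi_{0,L}$ is $o(1)$-close in $C^k$ to $(x+v,v)$. So $\Phi_{0,L}$ has an essential invariant circle. By the same estimates,
its images under the flow remain in $|y|\le1$ throughout the period, hence at all times. No trajectory crosses this moving
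circle.

It remains to find such a noise in some Galilean frame. Write
\[
 \rmd W=L^{-1/2}\sum_j\gamma_je^{-2\pi\rmi jt/L}\,\rmd t,
\]
with i.i.d.\ complex Gaussian $\gamma_j$. In the frame of velocity $2\pi b/L$, $b\in\ZZ$, the noise $W^b$ is again periodic, and
has coefficients $(\gamma_{j+b})_j$. Put
\[
 M=\lceil\exp(L^{1+4\epsilon})\rceil,\qquad n=\lceil\exp(L^{1+3\epsilon})\rceil,
\]
and let $W^b_M$ retain only the terms with $|j|\le M$. The Salem--Zygmund bound on dyadic blocks \cite{Ka} gives
\[
 \EE\sup_{[0,L]}|W^b-W^b_M|\le C\sqrt L\,M^{-1/4}.
\]
With \eqref{cost}, this shows that $W^b_M$ is within $s^q$ of $\cE$ with probability at least
$\frac12\exp(-CL^{1+2\epsilon})$.

Let $b_0$ be the integer nearest to $LY_0/2\pi$, and take $b=b_0+3Mi$ for $1\le i\le n$. The corresponding $W^b_M$ are
independent, so with probability tending to one some of them is within $s^q$ of $\cE$. By a union bound, with probability
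tending to one, all of them are within $s^q$ of the corresponding $W^b$. This produces a barrier above the particle, at distance
at most $\exp(L^{1+5\epsilon})$. Negative $i$ give a barrier below it.

Since $L$ is of order $A^{2/3}$, $|P-p_0|=(\kappa/A)|Y-Y_0|$ and $\epsilon$ is arbitrary, the first assertion of Theorem
\ref{thm2} follows. The second follows from the first, applied with $\epsilon/2$. \qed

\section{Perspectives}\label{persp}

The two theorems show that the limits of large amplitude and of long time do not commute, and that the transition occurs at
$\log T=A^{2/3+o(1)}$. They do not determine the behaviour between $\exp(c_*A^{2/3})$ and $\exp(A^{2/3+\epsilon})$. In
particular, we have not proved that confinement already occurs at $T=\exp(CA^{2/3})$. This would need invariant circles with
probability at least $e^{-CL}$ in place of \eqref{cost}.

Gaussian amplitudes are used in an essential way, since they make distinct blocks independent. The random phase model of
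\cite{BE97,BE98}, in which the moduli $A_j$ are fixed, is not covered.

\appendix
\section{Two standard lemmas}

The first lemma is a quantitative inverse function theorem.

\begin{lemma}\label{ift}
Equip $\RR^d$ with the maximum norm, and let $B\ge\max(d,4)$. Let $\Psi$ be of class $C^2$ on the unit ball around $\zeta$, with
values in $\RR^d$. Assume that $\|D\Psi(\zeta)^{-1}\|\le B$, and that $\|D^2\Psi\|\le B$ on this ball. If
$|v-\Psi(\zeta)|\le B^{-5}$, then $\Psi(\tilde\zeta)=v$ has a unique solution with $|\tilde\zeta-\zeta|\le B^{-3}$. It depends
smoothly on $v$, and
\[
 |\tilde\zeta-\zeta|\le2B^{-4},\qquad\|D\Psi(\tilde\zeta)^{-1}\|\le2B,\qquad
 \frac{\det D\Psi(\tilde\zeta)}{\det D\Psi(\zeta)}=1+O(B^{-1}).
\]
\end{lemma}
\begin{proof}
On the ball of radius $B^{-3}$, the map $\zeta'\mapsto\zeta'-D\Psi(\zeta)^{-1}(\Psi(\zeta')-v)$ is a $B^{-1}$-contraction. It
moves the centre by at most $B^{-4}$. At its fixed point, $D\Psi(\zeta)^{-1}D\Psi(\tilde\zeta)$ is within $2B^{-2}$ of the
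identity, and so are its $d\le B$ eigenvalues.
\end{proof}

The second is the maximal inequality of Kipnis and Varadhan \cite{KV}, in the non-reversible form given by the forward--backward
martingale decomposition \cite{Wu}.

\begin{lemma}\label{kv}
Let $\Xi$ be a stationary Markov chain, and let $\|f\|_K$ be defined as in Section \ref{path}. If $b\in L^2$ and
$\EE[bf]\le\vartheta\|f\|_K$ for all $f\in L^2$, then
\[
 \EE\max_{n\le K}\Big|\sum_{k<n}b(\Xi_k)\Big|^2\le CK\vartheta^2 .
\]
\end{lemma}
\begin{proof}
Let $\Pi$ be the transition operator, and solve $(K^{-1}+I-\frac12(\Pi+\Pi^*))f=b$. Then $\|f\|_K^2=\EE[bf]$, so
$\|f\|_K\le\vartheta$. The term $K^{-1}f$ contributes at most $\EE f^2\le K\vartheta^2$. For the other term, put
$\varphi=(I-\Pi^*)f$ and write
\[
 \sum_{k<n}(2I-\Pi-\Pi^*)f(\Xi_k)=\sum_{k<n}\big[f(\Xi_{k+1})-\Pi f(\Xi_k)\big]
 +\sum_{k<n}\big[f(\Xi_k)-\Pi^*f(\Xi_{k+1})\big]+\varphi(\Xi_0)-\varphi(\Xi_n).
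\]
The two sums on the right have forward and backward martingale increments respectively. These increments, and $\varphi$, have
second moment at most $2\cD(f)\le2\vartheta^2$. Use Doob's inequality for the sums, and
$\max_n\varphi(\Xi_n)^2\le\sum_{n\le K}\varphi(\Xi_n)^2$ for the last terms.
\end{proof}

\end{document}
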